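\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title[Quantum variance for Eisenstein series]
{Quantum variance for Eisenstein series without shifted convolution sums}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of Huang's formula for the quantum variance of Eisenstein series on the modular surface. Outside a small set, the zeta factor in the matrix coefficients is replaced by a short Euler product. The variance is then computed by the mean value theorem for Dirichlet polynomials and the first and second derivative tests.
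\end{abstract}

\keywords{Quantum variance, Eisenstein series, short Euler product, Dirichlet polynomial}

\maketitle

\section{Introduction}

The quantum variance measures how the matrix coefficients of an observable fluctuate at high energy. For the continuous spectrum of the modular surface it was determined by Huang \cite{Huang}, by means of a twisted second moment of L-functions and the associated shifted convolution problem. In this paper we prove his theorem by a mean value argument in which no shifted convolution sum appears.

Let $\Gamma=\PSL_2(\mathbb Z)$, and give $\mathbb X=\Gamma\backslash\mathbb H$ the measure $\dd\mu=y^{-2}\dd x\,\dd y$. Fix an orthonormal basis $\{\phi_j\}$ of $L^2_{\rm cusp}(\mathbb X)$ consisting of real Hecke--Maass forms, each even or odd under $z\mapsto-\bar z$. A form $\phi$ in this basis has Laplace eigenvalue $\frac14+t_\phi^2$ with $t_\phi$ real, real Hecke eigenvalues $\lambda_\phi(n)$, and L-function $L(s,\phi)=\sum\lambda_\phi(n)n^{-s}$. Let $E(z,s)$ be the continuation of $\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\Im(\gamma z)^s$, and put
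\[
  \mu_t(\phi)=\int_{\mathbb X}\phi(z)\,|E(z,\tfrac12+it)|^2\,\dd\mu(z),
  \qquad
  \mathbb E(\phi;T)=\frac1T\int_T^{2T}\mu_t(\phi)\,\dd t.
\]
Both quantities are real. They vanish for odd $\phi$, since $E(z,s)$ is even. The following estimate for the expected value is proved in \S\ref{sec:EV}.

\begin{proposition}\label{prop:EV}
  For $\phi\in\{\phi_j\}$ and large $T$ we have $\mathbb E(\phi;T)\ll_\phi T^{-1/2}(\log\log T)^2$.
\end{proposition}

The quantum variance is the limit
\[
  Q_E(\phi,\psi)=\lim_{T\to\infty}\frac1{\log T}\int_T^{2T}
  \big(\mu_t(\phi)-\mathbb E(\phi;T)\big)\big(\mu_t(\psi)-\mathbb E(\psi;T)\big)\,\dd t .
\]
Our goal is the main theorem of \cite{Huang}.

\begin{theorem}[Huang]\label{thm:QV}
  For $\phi,\psi\in\{\phi_j\}$ the limit exists, and
  \[
    Q_E(\phi,\psi)=
    \begin{cases}
      C(\phi)L(\frac12,\phi)^2\,V(\phi), & \text{if $\phi=\psi$ is even},\\
      0, & \text{otherwise}.
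    \end{cases}
  \]
  Here
  \[
    V(\phi)=\frac{|\Gamma(\frac14+\frac{it_\phi}2)|^4}{2\pi|\Gamma(\frac12+it_\phi)|^2},
    \qquad C(\phi)=(12\log2)H_\phi,
  \]
  and
  \begin{equation}\label{eqn:H}
    H_\phi=\prod_p\Big(1+\frac4{p^2}-\frac2{p^3}+\frac1{p^4}
    -\frac{4(p^2+1)\lambda_\phi(p)}{p^{5/2}(p+1)}+\frac{2\lambda_\phi(p)^2}{p^2(p+1)}\Big).
  \end{equation}
  The limit is the same if the expected values are not subtracted.
\end{theorem}

\begin{remark}
  The product \eqref{eqn:H} is Huang's product of local densities with its inner series summed; see Appendix \ref{app:DS}. He credits Humphries with a simplification of these factors which shows that $C(\phi)\ne0$.
\end{remark}

\begin{remark}
  A separate result \cite[Theorem 1]{Huang} gives the sharper bound $\mathbb E(\phi;T)=o(T^{-1/2})$. We neither use nor reprove it, as Proposition \ref{prop:EV} suffices for Theorem \ref{thm:QV}.
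\end{remark}

\medskip

The factor $V(\phi)$ is the classical variance of $\phi$ along the geodesic flow \cite{LS2004}. For cusp forms the quantum variance was found by Luo--Sarnak \cite{LS2004}, Zhao \cite{Zhao} and Sarnak--Zhao \cite{SZ}, and there the central value occurs to the first power. Chatzakos--Darreye--Kaneko \cite{CDK} treat an analogue of Theorem \ref{thm:QV} for degenerate Eisenstein series on $\mathrm{GL}_n$ with $n\ge3$.

As in \cite{Huang}, we start from the Rankin--Selberg formula of Luo--Sarnak \cite{LS1995}. It leads to the mean value of $L(\frac12+2it,\phi)L(\frac12-2it,\psi)$ against the weight $|\zeta(1+2it)|^{-4}$. Huang expands the weight using the Vinogradov--Korobov region and smooths the integral using a second moment bound in short intervals. He evaluates the diagonal by a triple contour integral and bounds the off-diagonal by Harcos's theorem on shifted convolution sums. For the expected value he uses stationary phase and Voronoi summation.

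Our proof rests on the fact that the main term has size $\log T$, so that powers of $\log\log T$ may be lost freely. We replace $1/\zeta(1+2it)$ by its Euler product over $p\le(\log T)^{50}$, which is $O(\log\log T)$ for every $t$. Multiplying a Dirichlet polynomial by this product increases its length, but the triangle inequality lets us cut it back to length $T/4$. At that length the mean value theorem gives an asymptotic formula.

Apart from textbook facts, we need one estimate, namely Meurman's bound \cite{Meurman} (see also \cite{Jutila})
\begin{equation}\label{eqn:sub}
  L(\tfrac12+it,\phi)\ll_{\phi,\varepsilon}t^{1/3+\varepsilon}\qquad(t\ge1).
\end{equation}
It is used once, to discard a set of measure $O(T^{1/6})$. This bound already underlies the equidistribution theorem of \cite{LS1995}, and it is weaker than the short interval bound that \cite{Huang} uses for smoothing.

\medskip

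Several of the ideas have precedents. Shortening a weight at the edge of the critical strip for all but a few members of a family is a familiar way of removing harmonic weights; see Kowalski--Michel \cite{KM} and Luo \cite{Luo}, and compare \cite{SZ}. Lemma \ref{lemma:zeta} is a variant of an approximation of Granville--Soundararajan \cite[\S\S2--3]{GS}, who use zero density estimates and high moments; our proof uses only the moments. Lemma \ref{lemma:AFE} follows the method of Ramachandra \cite{Ram}.

\section{Preliminaries}

From now on $\phi,\psi\in\{\phi_j\}$ are even, and implied constants may depend on them. Let $\delta_{\phi,\psi}$ be $1$ if $\phi=\psi$ and $0$ otherwise. We take $T$ large and $t\in[T,2T]$, and write
\[
  X=T/4,\qquad Y=(\log T)^{50},\qquad \LL=\log\log T,\qquad
  \|f\|^2=\int_T^{2T}|f(t)|^2\,\frac{\dd t}t .
\]
The mean value theorem of Montgomery--Vaughan \cite[Corollary 3]{MV} states that
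$\int_0^U|\sum a_nn^{-it}|^2\dd t=\sum|a_n|^2(U+O(n))$ whenever $\sum n|a_n|^2<\infty$. By partial integration,
\begin{equation}\label{eqn:MV}
  \Big\|\sum_na_nn^{-2it}\Big\|^2=\sum_n|a_n|^2\big(\log2+O(n/T)\big).
\end{equation}

\subsection{The Rankin--Selberg method}

We recall the standard facts, for which see \cite[\S7.2]{Goldfeld} and \cite[Chapters 3 and 8]{Iwaniec}. Write
\begin{equation}\label{eqn:Fourier}
  \phi(z)=\tfrac12\rho_\phi\sqrt y\sum_{n\ne0}\lambda_\phi(|n|)K_{it_\phi}(2\pi|n|y)e^{2\pi inx}.
\end{equation}
With $L_\infty(s,\phi)=\pi^{-s}\Gamma(\frac{s+it_\phi}2)\Gamma(\frac{s-it_\phi}2)$, the function $\Lambda(s,\phi)=L_\infty(s,\phi)L(s,\phi)$ is entire, bounded in vertical strips, and invariant under $s\mapsto1-s$. We also have
\begin{equation}\label{eqn:RSbound}
  \sum_{n\le x}\lambda_\phi(n)^2\ll x .
\end{equation}
For $R(s)=\sum\lambda_\phi(n)\lambda_\psi(n)n^{-s}$, unfolding gives
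\begin{equation}\label{eqn:unfold}
  \int_{\mathbb X}\phi\,\psi\,E(\cdot,s)\,\dd\mu
  =\frac{\rho_\phi\rho_\psi}{16\pi^s\Gamma(s)}\,R(s)\prod_{\pm,\pm}\Gamma\Big(\frac{s\pm it_\phi\pm it_\psi}2\Big).
\end{equation}
In $\Re s\ge3/4$ the function $R(s)$ is holomorphic and of polynomial growth, apart from at most a simple pole at $s=1$. As $E(z,s)$ has residue $3/\pi$, the residue of $R(s)$ is $\delta_{\phi,\psi}c_\phi$, where
\begin{equation}\label{eqn:c}
  \rho_\phi^2\,c_\phi=\frac{48}{\pi|\Gamma(\frac12+it_\phi)|^2}.
\end{equation}
It follows that
\begin{equation}\label{eqn:RSsum}
  \sum_{n\le x}\frac{\lambda_\phi(n)\lambda_\psi(n)}n=\delta_{\phi,\psi}c_\phi\log x+O(1)\qquad(x\ge1).
\end{equation}
Indeed, by \eqref{eqn:RSbound} we may replace the cutoff by $e^{-n/x}$ at a cost $O(1)$. The sum becomes $\frac1{2\pi i}\int_{(1)}R(1+u)\Gamma(u)x^u\,\dd u$, and we move the line to $\Re u=-1/4$.

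Put $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$. The nonconstant part of $E(z,\frac12+it)$ has the shape \eqref{eqn:Fourier}, with spectral parameter $t$, with $\rho=4/\xi(1+2it)$, and with $\lambda(n)=\sum_{ad=n}(a/d)^{it}$. Formula \eqref{eqn:unfold} holds with this Eisenstein series in place of $\psi$, and then $R(s)=L(s+it,\phi)L(s-it,\phi)/\zeta(2s)$. At $s=\frac12-it$ we obtain, as in \cite[\S2]{LS1995},
\[
  \mu_t(\phi)=\frac{\rho_\phi\,\Lambda(\frac12,\phi)\Lambda(\frac12+2it,\phi)}{4|\xi(1+2it)|^2}.
\]
Introduce the real quantities
\[
  Z_\phi(t)=\frac{\Lambda(\frac12+2it,\phi)}{|L_\infty(\frac12+2it,\phi)|},
  \qquad
  \kappa_\phi=\frac{\rho_\phi}4\Big|\Gamma\Big(\frac14+\frac{it_\phi}2\Big)\Big|^2L\Big(\frac12,\phi\Big).
\]
Then Stirling's formula and \eqref{eqn:c} give
\begin{equation}\label{eqn:mu}
  \sqrt t\,\mu_t(\phi)=\frac{\kappa_\phi Z_\phi(t)}{|\zeta(1+2it)|^2}\big(1+O(T^{-1})\big),
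  \qquad
  \kappa_\phi^2c_\phi=6L(\tfrac12,\phi)^2V(\phi).
\end{equation}

\subsection{The Riemann zeta function}

Define $P(t)$ and the multiplicative function $\alpha$ by
\[
  P(t)=\prod_{p\le Y}\Big(1-\frac1{p^{1+2it}}\Big),\qquad P(t)^2=\sum_k\frac{\alpha(k)}{k^{1+2it}}.
\]
We have $\sum|\alpha(k)|k^{-s}=\prod_{p\le Y}(1+p^{-s})^2$. Mertens' estimates, applied to this product and its derivative at $s=1$, give
\begin{equation}\label{eqn:Mertens}
  |P(t)|^2\le\sum_k\frac{|\alpha(k)|}k=\prod_{p\le Y}\Big(1+\frac1p\Big)^2\ll\LL^2,
  \qquad
  \sum_k\frac{|\alpha(k)|\log 2k}k\ll\LL^3 .
\end{equation}

\begin{lemma}\label{lemma:zeta}
  For all $t\in[T,2T]$ outside a set $\mathcal E$ of measure $O(T^{1/6})$, we have
  \[
    \zeta(1+2it)P(t)=1+O(1/\log T).
  \]
\end{lemma}

\begin{proof}
  Euler summation gives $\zeta(1+2it)=\sum_{m\le x}m^{-1-2it}+O(1/T)$ for every $x\ge T^2$. Let $q=\prod_{p\le Y}p$. Expand $P(t)$ as a sum over $d\mid q$, and use $x=qT^2/d$ in the term indexed by $d$. By M\"obius inversion,
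  \[
    \zeta(1+2it)P(t)=1+\sum_{\substack{Y<n\le qT^2\\(n,q)=1}}\frac1{n^{1+2it}}+O(\LL/T).
  \]
  Split the sum into blocks $S_M$ over $M<n\le2M$, where $M=2^jY\le T$ and $j\ge0$, and a remainder $S_*$ supported on $n>T$. For any finite sum $S(t)=\sum_{n>T}c(n)n^{-1-2it}$, \eqref{eqn:MV} and Chebyshev's inequality give
  \begin{equation}\label{eqn:Cheb}
    \meas\{t\in[T,2T]:|S(t)|>\eta\}\ll\eta^{-2}\sum_n\frac{|c(n)|^2}n .
  \end{equation}
  Since $\log(qT^2)\ll Y$, we get $|S_*|\le1/\log T$ outside a set of measure $O(Y\log^2T)$.

  For a block $S_M$, let $k$ be the least integer with $M^k\ge T$. Then $k\le\log T$ and $M^k\le T^2$. The coefficients $c(n)\ge0$ of $S=S_M^k$ are supported on $T<n\le T^4$, and
  \[
    \sum_n\frac{c(n)}n\le\Big(\sum_{M<m\le2M}\frac1m\Big)^k\le1.
  \]
  Each $n$ that occurs is coprime to $q$, so it has at most $4\log T/\log Y$ prime factors, counted with multiplicity. Distributing these among $k$ factors, we find
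  \[
    c(n)\le k^{4\log T/\log Y}\le T^{4/50}.
  \]
  By \eqref{eqn:Cheb} with $\eta=M^{-k/50}\ge T^{-2/50}$, we have $|S_M|\le M^{-1/50}$ outside a set of measure $O(T^{8/50})$. There are $O(\log T)$ blocks, $8/50<1/6$, and $\sum_MM^{-1/50}\ll1/\log T$. This proves the lemma.
\end{proof}

\subsection{Hecke L-functions}

Put
\[
  A_\phi(t)=\sum_{n\le X}\frac{\lambda_\phi(n)}{n^{1/2+2it}},
  \qquad
  \theta(t)=2t\log\frac t{\pi e}-\frac\pi4 .
\]
By \eqref{eqn:MV} and \eqref{eqn:RSbound} we have $\|A_\phi\|\ll\sqrt{\log T}$. We need the approximate functional equation only in mean square.

\begin{lemma}\label{lemma:AFE}
  We have $\|Z_\phi-2\Re(e^{i\theta}A_\phi)\|\ll1$. In particular, $\|Z_\phi\|\ll\sqrt{\log T}$.
\end{lemma}

\begin{proof}
  Let $s=\frac12+2it$ and
  \[
    I(t)=\frac1{2\pi i}\int_{(1)}L(s+u,\phi)G_t(u)\,\dd u,
    \qquad
    G_t(u)=\frac{L_\infty(s+u,\phi)}{L_\infty(s,\phi)}\,\frac{e^{u^2}}u .
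  \]
  Move the line to $\Re u=-1$ and apply the functional equation. Since $1-s=\bar s$, this gives $\Lambda(s,\phi)=2\Re\big(L_\infty(s,\phi)I(t)\big)$. By Stirling's formula, $L_\infty(s,\phi)/|L_\infty(s,\phi)|=e^{i\theta(t)}+O(1/T)$. It therefore suffices to show that $\|I-A_\phi\|\ll1$.

  Expand $L(s+u,\phi)$ in the definition of $I$, and move the terms $n\le X$ to $\Re u=-1/4$. The only pole crossed is $u=0$, so
  \[
    I(t)-A_\phi(t)=\frac1{2\pi i}\int_{(-1/4)}\sum_{n\le X}\frac{\lambda_\phi(n)}{n^{s+u}}\,G_t(u)\,\dd u
    +\frac1{2\pi i}\int_{(1)}\sum_{n>X}\frac{\lambda_\phi(n)}{n^{s+u}}\,G_t(u)\,\dd u .
  \]
  On both lines, Stirling's formula gives $G_t(u)\ll T^{\Re u}e^{-|u|}$, uniformly in $t$. By \eqref{eqn:MV} and \eqref{eqn:RSbound}, each sum has norm $O(T^{-\Re u})$ on its line, uniformly in $\Im u$. Minkowski's inequality completes the proof.
\end{proof}

\section{Quantum variance: setup}

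We make two approximations in mean square. The first replaces $\sqrt t\,\mu_t(\phi)$ by a multiple of
\[
  F_\phi=2\Re(e^{i\theta}A_\phi)\,|P|^2 .
\]

\begin{lemma}\label{lemma:model}
  We have $\|\sqrt t\,\mu_t(\phi)-\kappa_\phi F_\phi\|\ll\LL^2$.
\end{lemma}

\begin{proof}
  Let $r(t)=\sqrt t\,\mu_t(\phi)-\kappa_\phi Z_\phi(t)|P(t)|^2$. Outside $\mathcal E$ we have $r\ll|Z_\phi|\LL^2/\log T$, by \eqref{eqn:mu}, \eqref{eqn:Mertens} and Lemma \ref{lemma:zeta}. On $\mathcal E$ we have $r^2\ll T^{2/3+\varepsilon}$, by \eqref{eqn:sub} and the classical bound $1/\zeta(1+2it)\ll(\log T)^7$ \cite[\S3.6]{Titchmarsh}. Hence
  \[
    \|r\|^2\ll\frac{\LL^4}{\log T}+T^{2/3+1/6-1+\varepsilon}\ll1 .
  \]
  Finally, $\|Z_\phi|P|^2-F_\phi\|\ll\LL^2$ by Lemma \ref{lemma:AFE} and \eqref{eqn:Mertens}.
\end{proof}

\begin{remark}
  This is the only use of \eqref{eqn:sub}. Any exponent below $1/2$ would serve, with $50$ replaced by a larger constant.
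\end{remark}

The second approximation cuts $A_\phi P^2$ back to length $X$. Let
\[
  B_\phi(t)=\sum_{n\le X}\frac{b_\phi(n)}{n^{1/2+2it}},
  \qquad
  b_\phi(n)=\sum_{km=n}\frac{\alpha(k)}{\sqrt k}\lambda_\phi(m).
\]

\begin{lemma}\label{lemma:cut}
  We have $\|A_\phi P^2-B_\phi\|\ll\LL^3$.
\end{lemma}

\begin{proof}
  The difference is
  \[
    \sum_k\frac{\alpha(k)}{k^{1+2it}}\sum_{X/k<m\le X}\frac{\lambda_\phi(m)}{m^{1/2+2it}} .
  \]
  The inner sum has norm $O(\sqrt{\log2k})$ by \eqref{eqn:MV} and \eqref{eqn:RSbound}. Now use the triangle inequality and \eqref{eqn:Mertens}.
\end{proof}

Multiplying out, we have
\[
  F_\phi F_\psi=2\Re\Big(A_\phi P^2\cdot\overline{A_\psi P^2}+e^{2i\theta}A_\phi P^2\cdot A_\psi\overline P^{\,2}\Big).
\]
The functions $F_\phi$ and $A_\phi P^2$ have norm $O(\LL^2\sqrt{\log T})$, and likewise for $\psi$. So Lemmas \ref{lemma:model} and \ref{lemma:cut} and the Cauchy--Schwarz inequality give
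\begin{equation}\label{eqn:D+O}
  \int_T^{2T}\mu_t(\phi)\mu_t(\psi)\,\dd t
  =2\kappa_\phi\kappa_\psi\Re(\mathcal D+\mathcal O)+O\big(\LL^5\sqrt{\log T}\big),
\end{equation}
where
\[
  \mathcal D=\int_T^{2T}B_\phi\overline{B_\psi}\,\frac{\dd t}t,
  \qquad
  \mathcal O=\int_T^{2T}e^{2i\theta}B_\phi A_\psi\overline P^{\,2}\,\frac{\dd t}t .
\]

\section{Diagonal terms}

The Hecke relations give the following comparison of $b_\phi b_\psi$ with $\lambda_\phi\lambda_\psi$. The calculation is in Appendix \ref{app:DS}.

\begin{lemma}\label{lemma:h}
  There is a multiplicative function $h$, depending only on $\phi$ and $\psi$, such that $\sum_d|h(d)|d^{-3/4}<\infty$ and
  \[
    b_\phi(n)b_\psi(n)=\sum_{\substack{dm=n\\ p\mid d\,\Rightarrow\,p\le Y}}h(d)\lambda_\phi(m)\lambda_\psi(m).
  \]
  If $\phi=\psi$, then $\sum_dh(d)/d=H_\phi$.
\end{lemma}

Together with \eqref{eqn:RSsum}, this shows that, uniformly for $1\le x\le X$,
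\begin{equation}\label{eqn:bsum}
  \begin{split}
    \sum_{n\le x}\frac{b_\phi(n)b_\psi(n)}n
    &=\sum_{\substack{d\le x\\ p\mid d\,\Rightarrow\,p\le Y}}\frac{h(d)}d\Big(\delta_{\phi,\psi}c_\phi\log\frac xd+O(1)\Big)\\
    &=\delta_{\phi,\psi}c_\phi H_\phi\log x+O(1).
  \end{split}
\end{equation}
In the last step we completed the sum of $h(d)/d$. The missing $d$ exceed $\min(x,Y)$, so this costs $O(\min(x,Y)^{-1/4}\log x)=O(1)$.

Taking $\phi=\psi$ in \eqref{eqn:bsum} and differencing over dyadic intervals, we also get
\begin{equation}\label{eqn:bbound}
  \sum_{n\le x}b_\phi(n)^2\ll x\qquad(x\le X).
\end{equation}
Now $4\Re\mathcal D=\|B_\phi+B_\psi\|^2-\|B_\phi-B_\psi\|^2$. Hence \eqref{eqn:MV}, \eqref{eqn:bbound} and \eqref{eqn:bsum} yield
\begin{equation}\label{eqn:D}
  \Re\mathcal D=\log2\sum_{n\le X}\frac{b_\phi(n)b_\psi(n)}n+O(1)
  =\delta_{\phi,\psi}(\log2)c_\phi H_\phi\log T+O(1).
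\end{equation}

\section{Off-diagonal terms}

\subsection{The first derivative test}

Opening the three Dirichlet polynomials, we have
\[
  \mathcal O=\sum_{m,n\le X}\sum_k\frac{b_\phi(m)\lambda_\psi(n)\alpha(k)}{\sqrt{mn}\,k}
  \int_T^{2T}e^{if(t)}\,\frac{\dd t}t,
  \qquad f(t)=2\theta(t)-2t\log\frac{mn}k .
\]
The derivative of the phase is increasing, and since $X=T/4$ it satisfies
\[
  f'(t)=2\log\frac{kt^2}{\pi^2mn}\ge4\log\frac4\pi>0 .
\]
By the first derivative test \cite[Lemma 4.2]{Titchmarsh}, the integral of $e^{if}$ over any subinterval of $[T,2T]$ is $O(1)$. So each integral in $\mathcal O$ is $O(1/T)$. By \eqref{eqn:bbound}, \eqref{eqn:RSbound} and partial summation, $\sum_{m\le X}|b_\phi(m)|/\sqrt m$ and $\sum_{n\le X}|\lambda_\psi(n)|/\sqrt n$ are $O(\sqrt T)$. With \eqref{eqn:Mertens} we conclude that
\begin{equation}\label{eqn:O}
  \mathcal O\ll\LL^2 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:QV}}

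If either form is odd, the integrand defining $Q_E$ vanishes. If both are even, insert \eqref{eqn:D} and \eqref{eqn:O} into \eqref{eqn:D+O}, and use the value of $\kappa_\phi^2c_\phi$ from \eqref{eqn:mu}. We obtain
\[
  \int_T^{2T}\mu_t(\phi)\mu_t(\psi)\,\dd t
  =\delta_{\phi,\psi}(12\log2)H_\phi L(\tfrac12,\phi)^2V(\phi)\log T+O\big(\LL^5\sqrt{\log T}\big).
\]
Subtracting the expected values changes the left side by $-T\,\mathbb E(\phi;T)\mathbb E(\psi;T)$, which is $O(\LL^4)$ by Proposition \ref{prop:EV}. Dividing by $\log T$ gives the theorem. \qed

\section{The expected value}\label{sec:EV}

We now prove Proposition \ref{prop:EV}, in which we may take $\phi$ even. By Lemma \ref{lemma:model} and the Cauchy--Schwarz inequality,
\[
  T\,\mathbb E(\phi;T)=2\kappa_\phi\Re\int_T^{2T}e^{i\theta}A_\phi|P|^2\,\frac{\dd t}{\sqrt t}+O(\LL^2\sqrt T).
\]
Expand $A_\phi|P|^2$ as a finite sum $\sum_\omega g_\omega e^{i\omega t}$ with $\omega$ real. By \eqref{eqn:RSbound} and \eqref{eqn:Mertens}, $\sum|g_\omega|\ll\LL^2\sqrt T$. Since $\theta''(t)=2/t\ge1/T$, the second derivative test \cite[Lemma 4.4]{Titchmarsh} bounds the integral of $e^{i(\theta(t)+\omega t)}$ over any subinterval of $[T,2T]$ by $8\sqrt T$. Thus
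\[
  \int_T^{2T}e^{i(\theta(t)+\omega t)}\,\frac{\dd t}{\sqrt t}\ll1
\]
uniformly in $\omega$. Summing over $\omega$ gives $T\,\mathbb E(\phi;T)\ll\LL^2\sqrt T$. \qed

\appendix

\section{Dirichlet series}\label{app:DS}

\begin{proof}[Proof of Lemma \ref{lemma:h}]
  Fix a prime $p$, and write $a=\lambda_\phi(p)$ and $a'=\lambda_\psi(p)$. Consider the formal power series
  \[
    U_j=\sum_{i\ge0}\lambda_\phi(p^i)\lambda_\psi(p^{i+j})z^i,
    \qquad
    U_j'=\sum_{i\ge0}\lambda_\psi(p^i)\lambda_\phi(p^{i+j})z^i .
  \]
  We have $\lambda_\psi(p^{i+1})=a'\lambda_\psi(p^i)-\lambda_\psi(p^{i-1})$ for $i\ge0$, where terms with negative exponents are zero. This gives $U_1=a'U_0-zU_1'$ and $U_2=a'U_1-U_0$, and the same relations hold with the two forms exchanged. Solving them, we find
  \[
    \frac{U_1+U_1'}{U_0}=\frac{a+a'}{1+z},
    \qquad
    \frac{U_2+U_2'}{U_0}=\frac{a^2+a'^2-2aa'z}{1-z^2}-2 .
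  \]
  Define the multiplicative function $h$ by requiring, for every $p$, that
  \begin{equation}\label{eqn:Hp}
    \sum_{i\ge0}h(p^i)z^i=H_p(z):=1+\frac{4z}p+\frac{z^2}{p^2}
    -\frac{2z}{\sqrt p}\Big(1+\frac zp\Big)\frac{U_1+U_1'}{U_0}
    +\frac{z^2}p\,\frac{U_2+U_2'}{U_0}.
  \end{equation}
  Then $h(p^i)\ll(1+a^2+a'^2)p^{-1/2}$ uniformly in $i\ge1$. By \eqref{eqn:RSbound}, the Euler product for $\sum|h(d)|d^{-3/4}$ converges.

  The function $b_\phi$ is multiplicative. If $p>Y$, then $b_\phi(p^i)=\lambda_\phi(p^i)$. If $p\le Y$, then
  \[
    b_\phi(p^i)=\lambda_\phi(p^i)-2p^{-1/2}\lambda_\phi(p^{i-1})+p^{-1}\lambda_\phi(p^{i-2}).
  \]
  Multiplying out, we see that $\sum_ib_\phi(p^i)b_\psi(p^i)z^i$ equals $U_0$ in the first case and $H_p(z)U_0$ in the second. This is the convolution identity. Finally, when $a=a'$, the value $H_p(1/p)$ is the factor displayed in \eqref{eqn:H}.
\end{proof}

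\begin{remark}
  Let $\phi=\psi$ and $z=1/p$. The local factor of Huang's constant $H_{\phi,\phi}(0,0,0)$ in \cite[\S5]{Huang} is
  \[
    1+\frac4{p^2}+\frac1{p^4}+\frac{2a_1}{p^{3/2}}+\frac{2a_2}{p^3},
    \qquad
    a_1=-2\Big(1+\frac1{p^2}\Big)\frac{U_1}{U_0},\quad a_2=\frac{U_2}{U_0},
  \]
  where he writes out $1/U_0$ as the reciprocal local factor of $R(s)$ at $s=1$. By \eqref{eqn:Hp} this is $H_p(1/p)$, so the two constants agree.

  As a function of $\lambda_\phi(p)$, the factor in \eqref{eqn:H} decreases on the trivial range $|\lambda_\phi(p)|\le p^{1/2}+p^{-1/2}$, and it equals $(1-1/p)^4$ at the right endpoint. Hence $C(\phi)>0$.
\end{remark}

\end{document}
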